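\documentclass[11pt]{article}
\usepackage{mathrsfs,bm,fullpage,amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\hh}{\mathbf{h}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\sgn}{sgn}

\title{Uniform stabilization and Goeritz groups of trisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Goeritz group of a trisection consists of the mapping classes of the central surface which extend over all three handlebodies. We show that it need not be finitely generated, even when the 4-manifold is simply connected and the trisection is a connected sum of genus one trisections. For odd $n\geq 3$, the Goeritz group of every sufficiently stabilized trisection of $\#^{2n}\CP^2\#^{10n}\overline{\CP}{}^2$ has an index two subgroup which maps onto a free abelian group of infinite rank. The homomorphisms come from Seiberg--Witten theory. The new ingredient is a stabilization theorem in which one number of stabilizations serves an infinite family of trisections. It also shows that infinitely many exotic elliptic surfaces have trisections which all become diffeomorphic after a connected sum with the genus two trisection of $S^2\times S^2$.
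\end{abstract}

\section{Introduction}

The Reidemeister--Singer theorem leaves two basic questions about Heegaard splittings unanswered. The first is how many stabilizations are needed to make two splittings equivalent. For non-Haken manifolds, Rubinstein and Scharlemann \cite{RS} bounded this number in terms of the genera. The second is in how many ways a splitting is equivalent to itself. This is measured by its Goeritz group. Goeritz \cite{Goe} showed that the group of the genus two splitting of $S^3$ is finitely generated. Powell \cite{Pow} proposed finitely many generators in each genus, and Freedman and Scharlemann \cite{FrS} confirmed the proposal in genus three (see \cite{Ig} for a recent preprint on higher genus).

Both questions make sense for trisections of 4-manifolds, which are unique up to stabilization by the theorem of Gay and Kirby \cite{GK}. Islambouli \cite{Is} showed that stabilization is necessary, using the Nielsen classes of the generators of $\pi_1$ carried by the three sectors. These invariants vanish on simply connected manifolds. They also cannot force more than $k$ stabilizations of a $(g,k)$-trisection, since two generating $k$-tuples become Nielsen equivalent once $k$ trivial entries are added.

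In dimension four the two questions are closely linked. Baraglia \cite{Bar} and Konno \cite{Kon} proved that the smooth mapping class group of a simply connected 4-manifold $X$ need not be finitely generated. By \cite{GK}, each mapping class preserves some stabilization of a given trisection, but the number of stabilizations depends on the class. This leaves open whether infinite generation occurs for a single trisection, or only in the limit as the genus grows. We show that it occurs for a single trisection. To do this we have to bound the number of stabilizations over an infinite family, and our main theorem provides such a bound for regluings along a 3-manifold.

Let $S$ denote the genus two trisection of $S^2\times S^2$. If $M=W\cup_YZ$ and $\psi$ is a diffeomorphism of $Y$, let $M_\psi$ be obtained by gluing each $y\in\partial W$ to $\psi(y)\in\partial Z$. Twists along tori, and their directions, are defined in Section \ref{sec:twist}.

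\begin{theorem}
\label{thm:main}
Let $M=W\cup_YZ$ be a closed, oriented 4-manifold, with $W$, $Z$ and $Y$ connected. Let $\phi_1,\dots,\phi_r$ be twists along tori in $Y$ whose directions are null-homotopic in $Z$, and let $\Gamma$ be the group generated by $\phi_1^2,\dots,\phi_r^2$. Then there are integers $g,k$ and a $(g,k)$-trisection $T_\psi$ of $M_\psi$ for each $\psi\in\Gamma$ such that the trisections $T_\psi\#S$ are all diffeomorphic.
\end{theorem}

For the underlying manifolds, statements of this kind go back to Moishezon \cite{Moi} and Gompf \cite{Gom}; see also \cite{BS}. What is new is that $g$ and $k$ do not depend on $\psi$. We apply the theorem to logarithmic transforms of elliptic surfaces. Write
$$X_n=\#^{2n}\CP^2\,\#^{10n}\overline{\CP}{}^2,$$
let $\G(T)$ be the Goeritz group of a trisection $T$, and let $A^\infty$ be the direct sum of countably many copies of an abelian group $A$.

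\begin{theorem}
\label{thm:goeritz}
Let $n\geq3$ be odd. Every trisection of $X_n$ has a stabilization $T$ such that $\G(T)$ maps onto $(\Z/2)^\infty$ and has an index two subgroup which maps onto $\Z^\infty$. The same holds for every further stabilization of $T$. In particular, none of these Goeritz groups is finitely generated.
\end{theorem}

The manifold $X_n$ has a trisection which is a connected sum of genus one trisections. For its stabilizations, Theorem \ref{thm:goeritz} is a statement about the intersection of three explicit handlebody subgroups of the mapping class group of a surface. The same trisections show that prime decomposition fails to be unique in a strong way. Call a trisection of positive genus \textbf{irreducible} if it is not a connected sum of two trisections of positive genus.

\begin{corollary}
\label{cor:standard}
For each odd $n\geq3$, the manifold $X_n$ has a trisection which is a connected sum of genus one trisections, whose Goeritz group is not finitely generated, and which has infinitely many pairwise non-diffeomorphic irreducible summands.
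\end{corollary}

We do not settle the general stabilization problem, that is, whether some function of $g$ bounds the number of stabilizations needed for two arbitrary genus $g$ trisections of a 4-manifold. The gauge theory we use is due to Ruberman \cite{Rub}, Baraglia and Konno \cite{BK,Bar,Kon}, and is reviewed in Section \ref{sec:SW}. The proof of Theorem \ref{thm:main}, in Sections \ref{sec:links} and \ref{sec:main}, is independent of it.

Throughout, manifolds are smooth and oriented, and diffeomorphisms preserve orientation.

\section{Seiberg--Witten invariants of diffeomorphisms}
\label{sec:SW}

Fix an odd integer $n\geq3$ and let $X=X_n$. We identify spin$^c$ structures on simply connected 4-manifolds with their first Chern classes. The Seiberg--Witten moduli space of a characteristic class $c\in H^2(X;\Z)$ has expected dimension $c^2/4-1$. Let $\C$ be the set of characteristic classes with $c^2=0$. Since the intersection form is odd, $0\notin\C$. For $q\geq1$, let $\C_q\subset\C$ consist of the classes which are $q$ times a primitive class.

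A diffeomorphism $f$ acts on $H^2(X;\Z)$ by $(f^{-1})^*$, and this action preserves each $\C_q$. Let $\sgn(f)$ be $1$ or $-1$ according as $f$ preserves or reverses the orientation of a maximal positive definite subspace.

We will use the following facts, which are set out in \cite[Section 2]{Bar}. There is a non-empty set $\Pi$ of regular pairs $h$, each consisting of a metric and a perturbation. Diffeomorphisms act on $\Pi$, and they commute with the involution $h\mapsto\bar h$ which negates the perturbation. Counting solutions along a generic path from $h_0$ to $h_1$ gives an integer $SW_c(h_0,h_1)$ for each $c\in\C$, and these integers satisfy:
\begin{enumerate}[(S1)]
\item $SW_c(h_0,h_1)+SW_c(h_1,h_2)=SW_c(h_0,h_2)$.
\item $SW_{fc}(fh_0,fh_1)=\sgn(f)\,SW_c(h_0,h_1)$.
\item $SW_{-c}(\bar h_0,\bar h_1)=SW_c(h_0,h_1)$.
\item For fixed $h_0$ and $h_1$, only finitely many $SW_c(h_0,h_1)$ are non-zero.
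\item If $f_0$ and $f_1$ are isotopic, then $SW_c(f_0h,f_1h)=0$.
\end{enumerate}
In general (S3) carries the sign $(-1)^{b_+/2+1}$, which is $1$ here because $n$ is odd. We also need a case of the gluing formula of \cite{BK}, as stated in \cite[Section 2]{Bar}.
\begin{enumerate}[(S1)]
\setcounter{enumi}{5}
\item Suppose that $X=M\#(S^2\times S^2)$ and $f=\mathrm{id}\#\rho$, where $\rho$ is the identity near the point at which the sum is taken and $\sgn(\rho)=-1$. If $c=(c',0)\in\C$, then $SW_c(h,fh)\equiv SW(M,c') \pmod 2$ for all $h\in\Pi$.
\end{enumerate}
Here $SW(M,c')$ is the ordinary Seiberg--Witten invariant. Note that $b_+(M)=2n-1>1$, and that $c'$ has expected dimension zero.

Following \cite{Bar} and \cite{Kon}, we add up these counts over one member of each pair $\pm c$ in $\C_q$. A \textbf{system} is a function $\hh:\C\to\Pi$ with finite image such that $\hh(-c)=\overline{\hh(c)}$. Systems exist because $c\neq-c$ for all $c\in\C$. Diffeomorphisms act on systems by $(f\hh)(c)=f(\hh(f^{-1}c))$. Put
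$$D_c(\hh,\hh')=SW_c(\hh(c),\hh'(c)).$$
By (S3) and (S4), this is an even function of $c$ with finite support. Fix a system $\hh$ and define
$$\Phi_q(f)=\frac12\sum_{c\in\C_q}D_c(\hh,f\hh),\qquad \Phi(f)=(\Phi_q(f))_{q\geq1}\in\Z^\infty.$$
By (S1) and (S5), $\Phi(f)$ depends only on the isotopy class of $f$. By (S1) and (S2),
\begin{equation}
\label{eq:cocycle}
\Phi(ff')=\Phi(f)+\sgn(f)\,\Phi(f').
\end{equation}

Call a diffeomorphism \textbf{local} if it is isotopic to one supported in a smoothly embedded 4-ball. The next lemma says that the counts above do not see local diffeomorphisms. A related vanishing theorem for Bauer--Furuta invariants is proved in \cite{LM}.

\begin{lemma}
\label{lem:local}
If $f$ is local, then $D_c(\hh,f\hh)=0$ for every $c\in\C$. In particular, $\Phi(f)=0$.
\end{lemma}

\begin{proof}
We may assume that $f$ is supported in a ball $B$. Since $f$ acts trivially on cohomology, (S1) and (S2) show that $w(c)=SW_c(h,fh)$ is independent of $h$. Thus $D_c(\hh,f\hh)=w(c)$.

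By Wall \cite{Wal}, every isometry of $H^2(X;\Z)$ is induced by a diffeomorphism $u$, because $X$ is the sum of $S^2\times S^2$ and an indefinite simply connected manifold. After an isotopy, $u$ is the identity on $B$, and then $u$ commutes with $f$. So (S2) gives $w(uc)=\pm w(c)$. The support of $w$ is therefore a finite set which is invariant under all isometries.

It remains to see that every $c\neq0$ has an infinite orbit. Isotropic vectors span $H^2(X;\mathbb{Q})$, so there is an integral class $e$ with $e^2=0$ and $c\cdot e\neq0$. Choose an integral class $x$ which is orthogonal to $e$, has even square, and is not a rational multiple of $e$. For $j\in\Z$, the isometries
$$v\mapsto v+j(v\cdot x)e-j(v\cdot e)x-\tfrac12j^2x^2(v\cdot e)e$$
send $c$ to distinct classes. Hence $w=0$.
\end{proof}

The following computation is essentially the one made in \cite{Bar} and \cite{Kon}.

\begin{lemma}
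\label{lem:compute}
Suppose that $X=M\#(S^2\times S^2)$ and $f=\mathrm{id}\#\rho$ as in (S6), where $\rho$ acts by $-1$ on $H^2(S^2\times S^2;\Z)$. Suppose also that $f^2$ is local. Then
$$\Phi_q(f)\equiv\sum SW(M,c')\pmod2,$$
where the sum has one term for each pair $\pm c'$ with $(c',0)\in\C_q$.
\end{lemma}

\begin{proof}
Write classes as $c=(c',t)$, so that $fc=(c',-t)$. The form of $M$ is odd, so $c'\neq0$ for every $c\in\C$. If $t\neq0$, the pairs $\pm c$ and $\pm fc$ are therefore distinct. Modulo 2, their combined contribution to $\Phi_q(f)$ is
$$D_c(\hh,f\hh)+D_{fc}(\hh,f\hh)\equiv D_c(\hh,f\hh)+D_c(f\hh,f^2\hh)=D_c(\hh,f^2\hh),$$
and this vanishes by Lemma \ref{lem:local}. If $t=0$, the pair $\pm c$ contributes $SW(M,c')$ by (S6).
\end{proof}

\section{Decompositions of manifolds}

\subsection{Heegaard splittings}

Let $Y$ be a closed, connected 3-manifold. A \textbf{Heegaard handlebody} is a handlebody $H\subset Y$ such that $H^c=\overline{Y\setminus H}$ is also a handlebody. We \textbf{stabilize} $H$ by attaching an unknotted 1-handle inside a small ball.

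\begin{definition}
Let $U\subset Y$ be a non-empty union of disjoint handlebodies. An \textbf{envelope} of $U$ is a Heegaard handlebody obtained from $U$ by adding a collar and then attaching 1-handles.
\end{definition}

The boundaries of envelopes are exactly the Heegaard surfaces of the exterior of $U$ which have all of $\partial U$ on one side. The existence and stable uniqueness of Heegaard splittings of compact 3-manifolds (see \cite{Sch}) thus take the following form.

\begin{proposition}[Reidemeister--Singer]
\label{prop:RS}
Every such $U$ has an envelope. Any two envelopes of $U$ have stabilizations which are related by an isotopy of $Y$ fixing $U$.
\end{proposition}

If $U'$ is obtained from $U$ by adding a collar and 1-handles, then every envelope of $U'$ is an envelope of $U$.

A link in a handlebody $H$ is a \textbf{core link} if $H$ can be written as a boundary connected sum of solid tori so that the components of the link are the cores of some of them. If a link in $U$ is a core link in each component of $U$, then it is a core link in every envelope of $U$. If $L$ is a framed core link in $H$, then the result $H(L)$ of surgery on $L$ is a handlebody with boundary $\partial H$.

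\subsection{Trisections}

\begin{definition}
A $\bm{(g;k_1,k_2,k_3)}$\textbf{-trisection} of a closed, connected 4-manifold is a decomposition into three \textbf{sectors} $P_i\cong\natural^{k_i}S^1\times B^3$ such that any two sectors meet in a genus $g$ handlebody, and all three meet in the common boundary $\Sigma$ of these handlebodies. When $k_1=k_2=k_3=k$, we speak of a $\bm{(g,k)}$\textbf{-trisection}. Two trisections are \textbf{diffeomorphic} if some diffeomorphism carries the $i$th sector of one to the $i$th sector of the other for each $i$.
\end{definition}

The union of the three handlebodies is the \textbf{spine}. By the theorem of Laudenbach and Po\'enaru \cite{LP}, a diffeomorphism between central surfaces which extends over the three handlebodies extends to a diffeomorphism of trisections.

Near a point of $\Sigma$, a trisection is the product of $\R^2$ with a plane cut into three wedges. Connected sums of trisections are formed in such charts, matching sectors with the same label. An $\bm{i}$\textbf{-stabilization} is the connected sum with the genus one trisection of $S^4$ which has $k_i=1$ (see \cite{MSZ}). A \textbf{stabilization} of $T$ is the result of any sequence of these operations.

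For $N\geq\max k_i$, let $\bm{T[N]}$ be the stabilization of $T$ in which all three sectors have genus $N$. If $T[N]\cong T'[N]$, the same is true for every larger $N$. The uniqueness theorem of \cite{GK} implies that any two trisections $T$ and $T'$ of a 4-manifold satisfy $T[N]\cong T'[N]$ for some $N$.

\subsection{Goeritz groups}

\begin{definition}
The \textbf{Goeritz group} $\G(T)$ of a trisection $T$ is the subgroup of the mapping class group of $\Sigma$ consisting of the classes which extend over all three handlebodies.
\end{definition}

Let $\Diff(X,T)$ be the group of diffeomorphisms of the underlying manifold $X$ which preserve each sector. By \cite{LP}, restriction to $\Sigma$ is a surjection $\Diff(X,T)\to\G(T)$. An extension over the sectors need not be unique up to isotopy, and the next lemma controls the ambiguity.

\begin{lemma}
\label{lem:kernel}
If $X$ is simply connected, then every element of the kernel of $\Diff(X,T)\to\G(T)$ is local.
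\end{lemma}

\begin{proof}
Let $f$ be in the kernel. After an isotopy preserving the sectors, $f$ is the identity on $\Sigma$. Identify a neighborhood of $\Sigma$ with $\Sigma\times D^2$ so that the handlebodies lie over three radii. Rescaling the $D^2$ factor deforms $f$, near $\Sigma$, to its normal derivative. This derivative preserves three rays, so it is multiplication by a positive function. After a further isotopy preserving the sectors, $f$ is therefore the identity near $\Sigma$.

A diffeomorphism of a 3-dimensional handlebody which is the identity near the boundary is isotopic to the identity relative to a neighborhood of the boundary. Using this and the uniqueness of collars, we make $f$ the identity near the whole spine. Its support then lies in three disjoint 4-dimensional 1-handlebodies, that is, in a regular neighborhood of a graph. Since $X$ is simply connected, and homotopic embeddings of a graph in a 4-manifold are isotopic, this neighborhood lies in a ball.
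\end{proof}

Next we produce a symmetry from each $S^2\times S^2$ summand. Recall that $S$ is a $(2,0)$-trisection; it is the only genus two trisection of $S^2\times S^2$ by \cite{MZ1}.

\begin{lemma}
\label{lem:reflection}
Let $T'$ be a trisection of a simply connected 4-manifold $M$. The trisection $T'\#S$ is preserved by a diffeomorphism $f=\mathrm{id}\#\rho$ such that $\rho$ acts by $-1$ on $H^2(S^2\times S^2;\Z)$ and $f^2$ is local.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the central surface of $S$. Since $\Sigma$ has genus two, its hyperelliptic involution $\iota$ preserves the isotopy class of every unoriented simple closed curve. So $\iota$ extends over the three handlebodies, and hence to a diffeomorphism of $S$ which equals $\iota\times\mathrm{id}$ on $\Sigma\times D^2$.

In a chart $\R^2\times\R^2$ at a fixed point $x$ of $\iota$, this diffeomorphism rotates the first factor by $\pi$. Rotations of the first factor preserve the sectors. Undoing the rotation near $x$ therefore gives a diffeomorphism $\rho$ of $S$ which is the identity near $x$. On $\Sigma$, it is the composition of $\iota$ with a half twist about a small circle $\delta$ around $x$. Form the connected sum at $x$, and let $f=\mathrm{id}\#\rho$.

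The spine $Q$ of $S$ is the union of the 3-sphere $\partial P_1$ and a handlebody $H$, and $S^2\times S^2$ is obtained from $Q$ by attaching 4-cells. There are thus $\rho$-equivariant maps
$$H_2(S^2\times S^2)\cong H_2(Q)\cong H_2(Q,\partial P_1)\cong H_2(H,\Sigma)\hookrightarrow H_1(\Sigma).$$
Since $\iota$ acts by $-1$ on $H_1(\Sigma)$, the map $\rho$ acts by $-1$ on second homology and cohomology.

Finally, $f^2$ restricts on the central surface to a Dehn twist about $\delta$. Let $\tau$ be supported in the neck $S^3\times[0,1]$, where it rotates the first factor of $\R^2\times\R^2\supset S^3$ by $\pm2\pi t$ at level $t$. Then $\tau$ preserves the sectors, and for one choice of sign it restricts to the same Dehn twist. By Lemma \ref{lem:kernel}, $f^2\tau^{-1}$ is local. The circle action on $S^2\times S^2$ which rotates one factor has a fixed point at which it is this rotation of $\R^2\times\R^2$. Turning the summand once by this action gives an isotopy from $\tau$ to the identity. Hence $f^2$ is local.
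\end{proof}

\section{Trisections from pairs of links}
\label{sec:links}

Let $Y$ be a closed, connected 3-manifold. We call a framed link $L\subset Y$ \textbf{filling} if the surgered manifold $Y(L)$ is $\#^kS^1\times S^2$ for some $k=k_L\geq0$. In that case, attach 2-handles to $Y\times[0,1]$ along $L\times\{1\}$ and cap off with $\natural^kS^1\times B^3$. By \cite{LP}, the result $Z_L$ is well defined relative to $Y\times\{0\}$. Two filling links $K$ and $L$ determine a closed 4-manifold
$$X(K,L)=(-Z_K)\cup_YZ_L.$$
The next proposition is the construction of \cite[Lemma 14]{GK} (see \cite{MSZ} for the unbalanced case), viewed from a level in the middle of the 2-handles.

\begin{proposition}
\label{prop:construction}
Let $K$ and $L$ be disjoint filling links such that $K\cup L$ is a core link in a Heegaard handlebody $H$ of genus $g$. Then $H^c$, $H(K)$ and $H(L)$ form the spine of a trisection $\bm{T(K,L;H)}$ of $X(K,L)$, of type $(g;\,k_K,\,g-|K|-|L|,\,k_L)$. Stabilizing $H$ changes this trisection by a 2-stabilization.
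\end{proposition}

\begin{proof}
The manifold $X(K,L)$ is built from a 1-handlebody $P_1$ with boundary $Y(K)=H^c\cup H(K)$ by attaching 2-handles along $K^*\cup L$, where $K^*$ is the dual link of $K$, and then capping off. The link $K^*\cup L$ is a core link in $H(K)$, and surgery on it turns $H(K)$ into $H(L)$.

Let $P_2$ be the union of $H(K)\times[0,\epsilon]$ with the 2-handles. Each 2-handle cancels a 1-handle of $H(K)\times[0,\epsilon]$, so $P_2$ is a 1-handlebody of genus $g-|K|-|L|$. The rest of the manifold is a 1-handlebody $P_3$ with boundary $H(L)\cup H^c=Y(L)$.

Stabilizing $H$ adds a genus one summand to the spine. In this summand, $H(K)$ and $H(L)$ have the same meridian, and the meridian of $H^c$ is dual to it. This is a 2-stabilization.
\end{proof}

The feature of this description that we will exploit is that $H(K)$ does not involve $L$, and $H(L)$ does not involve $K$. In particular, the trisection does not record how $K$ and $L$ are tangled with each other inside $H$.

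We now let $K$ vary. Fix a handlebody $V\subset Y$, and let $\K$ be the set of all filling links which are core links in $V$. Let $L$ be a filling link disjoint from $V$, with tubular neighborhood $\nu(L)$, and let $H$ be an envelope of $V\cup\nu(L)$. Then $T(K,L;H)$ is defined for every $K\in\K$.

Two framed links are \textbf{slide equivalent} if they are related by handle slides and isotopies in $Y$. We stress that these moves may pass through $V$. That a handle slide can be absorbed by stabilizations is well known (see \cite{GK,MZ2}). However, one passage of $L$ through $V$ may cross $K$ arbitrarily many times, and so amounts to an unbounded number of handle slides in $X(K,L)$. The following theorem shows that the number of stabilizations is bounded nonetheless.

\begin{theorem}
\label{thm:uniform}
Let $L$ and $L'$ be slide equivalent filling links in $Y$, both disjoint from $V$. Let $H$ and $H'$ be envelopes of $V\cup\nu(L)$ and $V\cup\nu(L')$. Then there is an integer $N$ such that
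$$T(K,L;H)[N]\cong T(K,L';H')[N]\quad\text{for all }K\in\K.$$
\end{theorem}

\begin{proof}
The conclusion defines an equivalence relation on pairs $(L,H)$, so it is enough to treat one move at a time.

\emph{Changing the envelope.} Suppose that $L=L'$. By Proposition \ref{prop:RS}, $H$ and $H'$ have stabilizations which are related by an isotopy fixing $V\cup\nu(L)$. This isotopy fixes every $K\in\K$. By Proposition \ref{prop:construction}, we may take $N$ to be the genus of the common stabilization. In the remaining cases we are therefore free to choose the envelopes.

\emph{Isotopy in the complement of $V$.} Extend the isotopy of $L$ to an isotopy of $Y$ fixing $V$, and carry $H$ along. This does not change the diffeomorphism type of any $T(K,L;H)$.

Let $\Theta$ be a graph of which $V$ is a regular neighborhood. An isotopy of $Y$ supported near $V$ shrinks $V$ toward $\Theta$, fixes $L$ and $L'$, and carries $\K$ to the corresponding set for the smaller handlebody. So we may take $V$ to be as thin as we like.

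\emph{Isotopy through $V$.} A generic isotopy $L_t$ meets $\Theta$ at finitely many times, and at each of them one strand passes transversely through one edge. It suffices to compare the links $L_-$ and $L_+$ just before and just after such a time $t_0$.

Let $U$ be a regular neighborhood of the graph $\Theta\cup L_{t_0}$. It contains the isotopy from $L_-$ to $L_+$. Let $a_\pm$ be the short arc joining $L_\pm$ to $\Theta$ at the crossing. Collapsing $a_\pm$ turns $\Theta\cup L_\pm\cup a_\pm$ into $\Theta\cup L_{t_0}$, so $U$ is a regular neighborhood of each of these graphs. For either sign, $U$ is thus obtained from $V\cup\nu(L_\pm)$ by adding a collar and one 1-handle. An envelope $H$ of $U$ is then an envelope for both links.

Since $L_-$ and $L_+$ are isotopic as framed links in $H$, the identity of $\partial H$ extends to a diffeomorphism $H(L_-)\to H(L_+)$. The handlebodies $H^c$ and $H(K)$ are unchanged. Hence $T(K,L_-;H)\cong T(K,L_+;H)$ for every $K\in\K$.

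\emph{A handle slide.} Suppose that $L'$ is obtained by sliding a component $L_1$ over a component $L_2$. By general position and the previous case, we may assume that the band misses $V$. The framing annuli of $L_1$ and $L_2$, together with the band, form a pair of pants $R$. Let $c_1,c_2,c_3\subset R$ be parallel to its three boundary components and framed by $R$. We may number them so that $L_1=c_1$, $L_2=c_2$, and the slide replaces $c_1$ by $c_3$.

Let $U_0=R\times[-1,1]$, and let $U$ be the union of $U_0$, $V$, and neighborhoods of the other components of $L$. The genus two handlebody $U_0$ is a regular neighborhood of any two of the $c_i$ joined by an arc in $R$. So an envelope $H$ of $U$ is an envelope for both $L$ and $L'$.

After surgery on any two of the $c_i$, the corresponding two curves of $\partial R\times\{0\}$ bound disks. The third curve does too, since the three cobound a pair of pants in $\partial U_0$. These curves cut $\partial U_0$ into planar pieces, so they determine the surgered handlebody. Hence the identity of $\partial U_0$ extends to a diffeomorphism $U_0(c_1\cup c_2)\to U_0(c_3\cup c_2)$. As before, $T(K,L;H)\cong T(K,L';H)$ for every $K\in\K$.
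\end{proof}

\section{Proof of the main theorem}
\label{sec:main}

\subsection{Twists along tori}
\label{sec:twist}

Let $(\R/\Z)^2\times[0,1]$ be embedded in $Y$, with coordinates $(\theta,s,t)$. Choose a smooth function $\beta:[0,1]\to[0,1]$ which equals $0$ near $0$ and $1$ near $1$. The associated \textbf{twist along a torus} is the diffeomorphism
$$\phi(\theta,s,t)=(\theta+\beta(t),s,t),$$
extended by the identity. Its \textbf{direction} is the isotopy class of the circles on which $s$ and $t$ are constant.

We will show that the square of such a twist can be undone by handle slides, once an $S^2\times S^2$ summand is present. This is a version, for framed links, of the trick of Moishezon \cite{Moi} used in \cite{Gom,BS}.

For a framed knot $\gamma$, let $\gamma^\sharp$ be the union of $\gamma$ and a small 0-framed meridian $m$. Let $O$ be a 0-framed unknot in a small ball, so that $O^\sharp$ is the 0-framed Hopf link. If $\gamma$ is disjoint from a framed link $L$, write $[L,\gamma]$ for the slide equivalence class of $L\cup\gamma^\sharp$. The following rules are standard (compare \cite[Section 5.1]{GS}).

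\begin{lemma}
\label{lem:rules}
The class $[L,\gamma]$ is unchanged by the following operations.
\begin{enumerate}[(1)]
\item An isotopy of $L$ or a regular homotopy of $\gamma$, during which $L$ and $\gamma$ may cross.
\item Changing the framing of $\gamma$ by an even integer.
\item Replacing $\gamma$ by its framed band sum with a parallel copy of a component of $L$.
\item Replacing a component of $L$ by its framed band sum with a parallel copy of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The meridian $m$ can be moved to any point of $\gamma$. Sliding a strand over $m$ passes that strand through $\gamma$, carrying its framing along, and leaves $m$ a meridian. This applies to strands of $L$ and of $\gamma$, which proves (1). Changing the crossing in a small kink of $\gamma$ gives (2). Operations (3) and (4) are handle slides; in (4), we take the parallel copy of $\gamma$ to pass outside $m$.
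\end{proof}

\begin{lemma}
\label{lem:twist}
Let $L\subset Y$ be a filling link, and let $\phi$ be a twist along a torus whose direction $\gamma$ is null-homotopic in $Z_L$. Then $L\sqcup O^\sharp$ and $\phi^2(L\sqcup O^\sharp)$ are slide equivalent.
\end{lemma}

\begin{proof}
In $\pi_1(Y)$, the curve $\gamma$ is a product of conjugates of components of $L$ and their inverses. By rule (3) we can make $\gamma$ null-homotopic in $Y$, and by rule (1) we can then make it a small unknot. Changing the initial framing by one changes the final framing by one. So we may frame $\gamma$ in such a way that
\begin{equation}
\label{eq:hopf}
[L,\gamma]=[L,O].
\end{equation}

We claim that $[\phi^2(L),\gamma]=[L,\gamma]$. After an isotopy, $L$ meets the product region in vertical arcs $\{(\theta_i,s_i)\}\times[0,1]$, where the $s_i$ are distinct, and is framed along these arcs by $\partial/\partial s$. The $i$th arc lies in the annulus $A_i=\{s=s_i\}$. These annuli are disjoint, and $\phi$ preserves each of them as well as $\partial/\partial s$. Up to isotopy, $\phi^2(L)$ is therefore obtained by applying the following step twice to each arc: replace a vertical subarc by an arc in $A_i$ which winds once in the positive $\theta$ direction, still framed by $\partial/\partial s$.

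To perform one step, use rule (1) to place $\gamma$ at the height of the subarc, with $s$ slightly larger than $s_i$. In the projection to $A_i$, the curve $\gamma$ crosses the subarc once. One of the two resolutions of this crossing is the desired winding arc, and it is a band sum of the subarc with $\gamma$. By rules (4) and (1), we can thus perform the step without changing the class, except that the framing of the component is off by some integer $e$.

The local picture is the same for every step, so $e$ depends only on the framing of $\gamma$, and it changes by one when that framing does. By rule (2), we may choose $e$ freely within a fixed class modulo 2 at each step. Choose errors $e$ and $-e$ for the two steps on each arc. They cancel, and the claim follows.

The twist $\phi$ preserves the framed isotopy class of $\gamma$. Applying $\phi^2$ to \eqref{eq:hopf} therefore gives $[\phi^2(L),\gamma]=[\phi^2(L),O]$. Together with the claim and \eqref{eq:hopf}, this shows that $[\phi^2(L),O]=[L,O]$.
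\end{proof}

\subsection{Regluing}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first reduce to the case where $W=-Z_K$ and $Z=Z_L$ for filling links $K$ and $L$. Taking the product regions of the twists to be thin, choose a ball $B\subset Y$ which misses all of them. Give $W$ and $Z$ handle decompositions relative to $Y$, each with no 0-handles and one 4-handle, and with the feet of all 1-handles at disjoint places in $B$.

Now transfer the 1-handles of $W$ to $Z$, and those of $Z$ to $W$. That is, remove a neighborhood of each core arc from the side which contains it, and add it to the other side. This changes $Y$ by connected sums with copies of $S^1\times S^2$ inside $B$. The twists are still defined, and the manifolds $M_\psi$ are unchanged. By general position, the directions of the twists are still null-homotopic in $Z$. Each side now has a handle decomposition with one 0-handle and no handles of index greater than two. Turning these upside down gives $K$ and $L$, and then $M_\psi=X(\psi(K),L)$.

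Choose a Heegaard handlebody $V\subset Y$ in which $K$ is a core link. The Reidemeister--Singer theorem for $Y$ lets us stabilize $V$ until $\phi_i^2(V)$ is isotopic to $V$ for each of the finitely many $i$. Let $\psi_i$ be a diffeomorphism isotopic to $\phi_i^2$ with $\psi_i(V)=V$. Isotopic gluing maps give diffeomorphic manifolds, so we may replace $\Gamma$ by the group generated by the $\psi_i$. This group permutes the set $\K$ of filling core links in $V$.

Isotope $L$ off $V$, and choose an envelope $H$ of $V\cup\nu(L)$. The Hopf link, together with a short arc at one of its crossings, has a regular neighborhood $H_0$ which is a genus two Heegaard handlebody in $S^3$. Then $T(\emptyset,O^\sharp;H_0)$ is a genus two trisection of $S^2\times S^2$, so it is $S$. Form the connected sum of the pairs $(Y,H)$ and $(S^3,H_0)$ at a point of $\partial H$. This gives a link $L^+=L\sqcup O^\sharp$ in $Y$ and an envelope $H^+$ of $V\cup\nu(L^+)$ such that
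\begin{equation}
\label{eq:sum}
T(K',L^+;H^+)=T(K',L;H)\#S\quad\text{for all }K'\in\K.
\end{equation}

By Lemma \ref{lem:twist}, $L^+$ is slide equivalent to $\psi_i(L^+)$. Since $\psi_i(V)=V$, the handlebody $\psi_i(H^+)$ is an envelope of $V\cup\nu(\psi_i(L^+))$. Apply Theorem \ref{thm:uniform} once for each $i$, and let $N$ be the largest of the resulting integers. Then for every $i$ and every $K'\in\K$,
$$T\big(\psi_i(K'),L^+;H^+\big)[N]\;\cong\;T\big(\psi_i(K'),\psi_i(L^+);\psi_i(H^+)\big)[N]\;\cong\;T(K',L^+;H^+)[N],$$
where the second diffeomorphism is induced by $\psi_i^{-1}$. Because $N$ does not depend on $K'$, this can be iterated. So the diffeomorphism type of $T(K',L^+;H^+)[N]$ is constant on each $\Gamma$-orbit in $\K$.

Put $T_\psi=T(\psi(K),L;H)[N]$. This is a trisection of $M_\psi$, and its type is independent of $\psi$ by Proposition \ref{prop:construction}. The sectors of $S$ are balls, so \eqref{eq:sum} gives
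$$T_\psi\#S\cong T(\psi(K),L^+;H^+)[N].$$
The right hand side does not depend on $\psi$.
\end{proof}

\section{Trisections of elliptic surfaces}

\subsection{Infinitely many summands}

Fix an odd integer $n\geq3$. Let $E(n)$ be the simply connected elliptic surface of Euler characteristic $12n$ with no multiple fibers, and let $E(n)_p$ be obtained from it by one logarithmic transform of multiplicity $p\geq1$. We need three known facts.
\begin{enumerate}[(E1)]
\item A torus surgery on a regular fiber of $E(n)$ is determined up to diffeomorphism by its multiplicity $p$, and so yields $E(n)_p$. In particular, $E(n)_1\cong E(n)$ \cite[Section 8.3]{GS}.
\item $E(n)\#(S^2\times S^2)\cong X_n$ \cite{Gom}.
\item There is a primitive class $x\in H^2(E(n)_p;\Z)$ with $x^2=0$ such that every Seiberg--Witten basic class is a multiple of $x$, and
$$\sum_jSW(E(n)_p,jx)\,z^j=\pm(z^p-z^{-p})^{n-2}(z^{p-1}+z^{p-3}+\dots+z^{1-p}).$$
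This is due to Fintushel and Stern \cite{FS}.
\end{enumerate}
Put $q(p)=(n-1)p-1$. By (E3), the basic classes of largest divisibility on $E(n)_p$ are $\pm q(p)x$, and their invariants are $\pm1$. In particular, the manifolds $E(n)_p$ are pairwise non-diffeomorphic.

\begin{proposition}
\label{prop:summands}
Let $T_0$ be any trisection of $X_n$. There is an integer $N$ such that, if $T$ is $T_0[N]$ or any stabilization of it, then for every odd $p\geq1$ there is a trisection $T_p$ of $E(n)_p$ with $T\cong T_p\#S$.
\end{proposition}

\begin{proof}
Let $Z$ be the exterior of a regular fiber of $E(n)$. Its fundamental group is normally generated by a meridian $\mu$ of the fiber, and $\mu$ bounds a disk in a section. So $Z$ is simply connected. Write $Y=\partial Z=T^3$, with basis $a,b,\mu$, where $a$ and $b$ lie in a fiber.

Let $M$ be obtained by gluing $W=T^2\times D^2$ to $Z$ so that $\partial D^2$ goes to $a+\mu$. Let $\phi$ be the twist in the direction $\mu$ along the torus spanned by $\mu$ and $b$, with sign chosen so that $\phi_*(a)=a+\mu$. In $M_{\phi^{2j}}$, the curve $\partial D^2$ goes to $a+(2j+1)\mu$. By (E1), this manifold is $E(n)_{2j+1}$ for $j\geq0$.

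Theorem \ref{thm:main} now gives trisections $T'_p$ of $E(n)_p$, for all odd $p\geq1$, with $T'_p\#S\cong T'_1\#S$. By (E2), $T'_1\#S$ is a trisection of $X_n$. By \cite{GK}, applied to this single pair of trisections, there is an $N$ with $T_0[N]\cong(T'_1\#S)[N]$. Hence $T_0[N]\cong T'_p[N]\#S$ for every odd $p$. Any further stabilizations can be absorbed into the first summand.
\end{proof}

\subsection{Infinitely generated Goeritz groups}

\begin{proof}[Proof of Theorem \ref{thm:goeritz}]
Let $T$ be as in Proposition \ref{prop:summands}. By Lemmas \ref{lem:kernel} and \ref{lem:local}, every element $f$ of the kernel of the surjection $\Diff(X_n,T)\to\G(T)$ has $\sgn(f)=1$ and $\Phi(f)=0$. By \eqref{eq:cocycle}, both $\sgn$ and $\Phi$ descend to $\G(T)$. Let $\G^+(T)$ be the kernel of $\sgn$. Then \eqref{eq:cocycle} shows that we have homomorphisms
$$\Phi:\G^+(T)\to\Z^\infty\qquad\text{and}\qquad\Phi\bmod2:\G(T)\to(\Z/2)^\infty.$$

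For each odd $p$, apply Lemma \ref{lem:reflection} to the decomposition $T\cong T_p\#S$. This gives $f_p\in\Diff(X_n,T)$ with $\sgn(f_p)=-1$, so $\G^+(T)$ has index two. By Lemma \ref{lem:compute} and (E3),
$$\Phi_{q(p)}(f_p)\equiv SW(E(n)_p,\,q(p)x)\equiv1\pmod2.$$
Infinitely many coordinates are thus non-zero on the image of $\Phi\bmod2$. Each element of $(\Z/2)^\infty$ has only finitely many non-zero coordinates, so the image is infinite. It is therefore isomorphic to $(\Z/2)^\infty$.

The products $f_pf_1$ represent elements of $\G^+(T)$. Since $\Phi(f_1)$ has finitely many non-zero coordinates, $\Phi_{q(p)}(f_pf_1)$ is odd for all large odd $p$. So $\Phi(\G^+(T))$ is a subgroup of $\Z^\infty$ which is not finitely generated. Subgroups of free abelian groups are free, and so it is isomorphic to $\Z^\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:standard}]
Let $T_0$ be the connected sum of $2n$ genus one trisections of $\CP^2$ and $10n$ genus one trisections of $\overline{\CP}{}^2$. Let $T=T_0[N]$, with $N$ as in Proposition \ref{prop:summands}. Then $T$ is a connected sum of genus one trisections, and we have just shown that $\G(T)$ is not finitely generated.

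Each $T_p$ is a connected sum of irreducible trisections. These are all summands of $T$, and their number is at most the genus of $T$. If $T$ had only finitely many irreducible summands up to diffeomorphism, there would be only finitely many possibilities for $T_p$. This is impossible, since the manifolds $E(n)_p$ are pairwise non-diffeomorphic.
\end{proof}

\end{document}
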